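\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{axiom}{Axiom}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KR}{K(R^\times,1)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Line Bundles on Synthetic Projective Space\\ by Euclidean Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Cherubini, Coquand, Ritter and W\"arn proved in synthetic algebraic geometry that, for $n\geqslant 1$, the type of line bundles on $\bP^n$ is $\Z\times\KR$, that $\Pic(\bP^n)=\Z$ and that $\Aut(\bP^n)=\PGL_{n+1}(R)$.

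  We give a short proof of these results which treats all $n$ at once. The transition functions of a line bundle give a rank one matrix of homogeneous polynomials. We factor this matrix as a column times a row, using only Euclidean division and a characteristic polynomial, and the factors trivialise a twist of the bundle.
\end{abstract}

\section*{A brief account of the synthetic setting}

Synthetic algebraic geometry studies schemes from inside the Zariski topos, where they are sets with a property and where every function between them is a morphism. The approach goes back to Kock \cite{Kock} and Blechschmidt \cite{Blechschmidt}. We use the system of \cite{foundation}, which is homotopy type theory \cite{hott} with a commutative ring $R$ subject to three axioms. Neither excluded middle nor the axiom of choice is available, and ``there exists'' always refers to mere existence. For a finitely presented $R$-algebra $A$, the set of $R$-algebra maps $A\to R$ is written $\Spec A$, and $D(f)\subseteq\Spec A$ is the subset where $f:A$ takes invertible values.

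\begin{axiom}[Locality]
  In $R$ we have $1\neq 0$, and an invertible sum has an invertible summand.
\end{axiom}

\begin{axiom}[Duality]
  Evaluation identifies each finitely presented $R$-algebra $A$ with the algebra of all functions $\Spec A\to R$.
\end{axiom}

\begin{axiom}[Zariski-local choice]
  Given a family of inhabited types over $\Spec A$, there exist $g_1,\dots,g_r:A$ generating the unit ideal such that the family has a section over each $D(g_i)$.
\end{axiom}

We recall three immediate consequences from \cite[Sections 2.2 and 3.1]{foundation}.
\begin{enumerate}
\item[(a)] Finitely many polynomials over $R$ without a common zero generate the unit ideal. Indeed, the quotient by them has empty spectrum, so it is zero by duality.
\item[(b)] A vector in $R^m$ is non-zero if and only if it has an invertible entry. This follows from (a), applied to constants, and locality.
\item[(c)] For $f:R[X_0,\dots,X_n]$, the functions on $D(f)=\{x:R^{n+1}\mid f(x)\neq 0\}$ form the ring $R[X_0,\dots,X_n][1/f]$, by duality. In particular, a polynomial vanishing on $D(f)$ is killed by a power of $f$, and a polynomial vanishing on some $D(X_i)$ is zero.
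\end{enumerate}

\section*{Content of this article}

We prove the main results of \cite{CCRW}. For $n\geqslant 1$, the map
\[
  \Z\times\KR\to(\bP^n\to\KR),\qquad (d,l)\mapsto l\otimes\OO(d)
\]
is an equivalence, so that $\Pic(\bP^n)=\Z$ (Theorem \ref{main}). Every map $\bP^n\to\bP^m$ is given by homogeneous polynomials of one degree (Corollary \ref{maps}), and $\Aut(\bP^n)=\PGL_{n+1}(R)$ (Corollary \ref{aut}). The last statement is an input to the synthetic proof of Ch\^atelet's theorem \cite{CM}.

The difficulty is that $R$ is only a local ring, which cannot be assumed reduced and in which equality cannot be decided. So the usual argument by unique factorisation does not apply. A classical way around this, described by Conrad and reproduced in \cite[Appendix 4]{CCRW}, starts from the case of a field and uses cohomology, formal functions, descent and a limit argument.

The two proofs of the equivalence in \cite{CCRW} both begin with $\bP^1$. They trivialise the bundle on the two charts by a form of Horrocks' theorem \cite{Horrocks}, proved by running the argument of Nashier and Nichols \cite{NN} along a binary tree of localisations. They then factor a unit of $R[X,1/X]$ by successive approximation modulo a nilpotent ideal. To reach $\bP^n$, the first proof adapts an argument of Quillen \cite{Quillen} and solves a cocycle equation by further inductions on nilpotent ideals. The second, which is the shortest earlier proof we know, compares trivialisations along the lines through two different points.

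Our argument has three steps.
\begin{enumerate}
\item An ideal of $R[T]$ dividing a monic polynomial has a unique monic generator. The reason is that Euclidean division gives a linear retraction onto the ideal (Section \ref{sec-monic}).
\item A nowhere zero matrix of forms of rank one is a column times a row. We apply the first step on each line through a point. By uniqueness, the resulting generators are the restrictions of a single form (Section \ref{sec-matrix}).
\item The numerators of the transition functions of a line bundle are such a matrix, and its factors give an isomorphism with some $\OO(d)$ (Section \ref{sec-pic}).
\end{enumerate}
The bundle is never trivialised on the standard charts, and $\bP^1$ is not classified first. No units of Laurent polynomial rings, nilpotent ideals, residue fields or cohomology groups occur. No result of \cite{CCRW} is assumed.

Several ingredients are known. The first step is the local rank one case of Horrocks' theorem, which we prove directly. Our proof makes explicit the standard fact that a proper relative divisor on a curve is finite locally free \cite[Chapter 1]{KM}, together with its familiar description on the affine line by a characteristic polynomial. Trivialising a module by factoring a rank one matrix, with the help of a gcd of its entries, is a method of Coquand \cite{Coquand}. Restriction to the lines through a point is used in the second proof of \cite{CCRW}, and describing a hypersurface by a monic polynomial along such lines is as old as Weierstrass preparation. Section \ref{sec-def} and the formal deductions from Proposition \ref{exists} follow \cite{foundation,CCRW} in substance. Our contribution is to get the whole classification from the one factorisation in Proposition \ref{factor}, and to prove that factorisation in a few lines.

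\section{Definition of $\bP^n$ and homogeneous functions}\label{sec-def}

Let $C_n=R^{n+1}\setminus\{0\}$. Projective space $\bP^n$ is the set quotient of $C_n$ by the action of $R^\times$, and $[x]$ denotes the class of $x$. By (b), it is covered by the charts $U_i=\{[x]\mid x_i\neq 0\}$, each of which is a copy of $R^n$.

We take for $\KR$ the type of $R$-modules which are merely isomorphic to $R$. By univalence, identifications in this type are linear isomorphisms. By (b), any non-zero element of such a module is a basis. A \emph{line bundle} on $\bP^n$ is a map $\bP^n\to\KR$, and $\Pic(\bP^n)$ is the set truncation of the type of line bundles, with the tensor product as group law.

The bundle $\OO(-1)$ sends $[x]$ to $Rx\subseteq R^{n+1}$. For $d:\Z$, the bundle $\OO(-d)$ is its $d$-th tensor power, where negative powers are powers of the dual. So each $x:C_n$ determines a basis $x^{\otimes d}$ of $\OO(-d)[x]$, and $(\lambda x)^{\otimes d}=\lambda^dx^{\otimes d}$ for $\lambda:R^\times$.

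A \emph{form} of degree $d$ is a polynomial, possibly zero, whose monomials all have degree $d$. For $d<0$ the only form is $0$. A function $g$ on an $R^\times$-stable subset of $R^{n+1}$ is \emph{homogeneous} of degree $d:\Z$ if $g(\lambda x)=\lambda^dg(x)$ for all $\lambda:R^\times$.

\begin{lemma}\label{homogeneous}
  \leavevmode
  \begin{enumerate}
  \item[(i)] Let $f$ be a form of degree $k$ and let $g:D(f)\to R$ be homogeneous of degree $d$. For all large $N$, we have $g=a/f^N$ with $a$ a form of degree $d+Nk$.
  \item[(ii)] Let $g:C_n\to R$ be homogeneous of degree $d$, where $n\geqslant 1$ or $d\geqslant 0$. Then $g$ is given by a unique form of degree $d$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) By (c), $g$ lies in $B=R[X_0,\dots,X_n][1/f]$. Write it as a finite sum of fractions $g_m=a_m/f^N$, with $a_m$ a form of degree $m+Nk$. Duality for $R^\times\times D(f)=\Spec B[\Lambda,1/\Lambda]$ turns homogeneity into the identity $\sum_m\Lambda^mg_m=\Lambda^dg$. Hence $g=g_d$. We can increase $N$ by multiplying numerator and denominator by $f$.

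  (ii) Uniqueness follows from (c). If $n=0$, then $g(x)=g(1)x^d$. Let $n\geqslant 1$. By (i), on $D(X_i)$ the function $g$ is a Laurent polynomial of degree $d$ in which only $X_i$ can have negative exponents. These Laurent polynomials agree on $D(X_0\cdots X_n)$, so they are equal by (c). As there are at least two variables, no negative exponent occurs. The resulting form agrees with $g$ on each $D(X_i)$, and these sets cover $C_n$.
\end{proof}

\section{Ideals dividing a monic polynomial}\label{sec-monic}

An ideal $I$ of $R[T]$ has at most one monic generator. Indeed, such a generator makes $R[T]/I$ a finite free module and is the characteristic polynomial of multiplication by $T$ on it. The next lemma uses this description to construct a generator. It holds over any local ring.

\begin{lemma}\label{monic}
  Let $I$ and $J$ be ideals of $R[T]$ such that $IJ=(f)$ with $f$ monic. Then $I$ has a monic generator.
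\end{lemma}

\begin{proof}
  Write $f=\sum_iu_iv_i$ with $u_i\in I$ and $v_i\in J$. Let $q:R[T]\to R[T]$ be the $R$-linear map giving the quotient in the Euclidean division by $f$, and put
  \[
    \rho(g)=\sum_iu_i\,q(v_ig).
  \]
  The $R$-linear map $\rho$ takes values in $I$. If $g\in I$, then $f$ divides each $v_ig$, so $f\rho(g)=\sum_iu_iv_ig=fg$ and therefore $\rho(g)=g$.

  It follows that $g\mapsto g-\rho(g)$ induces a linear section of the surjection $R[T]/(f)\to R[T]/I$. So $R[T]/I$ is a direct summand of a finite free module. Since $R$ is local, it is free of some finite rank $e$ (see the Appendix).

  Let $\chi$ be the characteristic polynomial of multiplication by $T$ on $R[T]/I$. It is monic of degree $e$, and it lies in $I$ by the Cayley--Hamilton theorem. Now $R[T]/(\chi)\to R[T]/I$ is a surjection between free modules of rank $e$. It has a right inverse, hence an invertible determinant, and so $I=(\chi)$.
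\end{proof}

\section{Matrices of forms of rank one}\label{sec-matrix}

From now on $n\geqslant 1$. In this section we write $T$ for $X_0$ and $Y$ for $(X_1,\dots,X_n)$. Substituting $y:C_{n-1}$ for $Y$ amounts to restricting to a line through $[1:0:\dots:0]$.

\begin{lemma}\label{family}
  Let $h_1,\dots,h_r$ be forms in $R[T,Y]$. Suppose that, for each $y:C_{n-1}$, the ideal $I_y=(h_1(T,y),\dots,h_r(T,y))$ of $R[T]$ has a monic generator. Then there is a form $\chi$, monic in $T$, such that $I_y=(\chi(T,y))$ for all $y:C_{n-1}$. Moreover, each $h_j$ is the product of $\chi$ and a form.
\end{lemma}

\begin{proof}
  The monic generator $\chi_y$ of $I_y$ is unique, so it is a function of $y$, and so is its degree $e(y)$. For $\lambda:R^\times$, the automorphism $T\mapsto\lambda T$ of $R[T]$ carries $I_{\lambda y}$ onto $I_y$, because the $h_j$ are forms. By uniqueness,
  \begin{equation}\label{scaling}
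    e(\lambda y)=e(y)\qquad\text{and}\qquad\chi_{\lambda y}(\lambda T)=\lambda^{e(y)}\chi_y(T).
  \end{equation}
  Let $e=e(1,0,\dots,0)$. Equality of natural numbers is decidable, so there is a function $C_{n-1}\to R$ which is $1$ where $e(y)=e$ and $0$ elsewhere. It is homogeneous of degree $0$, hence constant by Lemma \ref{homogeneous}(ii). Thus $e(y)=e$ for all $y$, and we can write
  \[
    \chi_y=T^e+\alpha_1(y)T^{e-1}+\dots+\alpha_e(y).
  \]
  By \eqref{scaling}, $\alpha_k$ is homogeneous of degree $k\geqslant 0$, so it is a form in $Y$ by Lemma \ref{homogeneous}(ii). We take $\chi=T^e+\sum_k\alpha_k(Y)T^{e-k}$.

  Divide $h_j$ by $\chi$ in $R[Y][T]$. The remainder becomes zero when we substitute any $y:C_{n-1}$, since $\chi_y$ divides $h_j(T,y)$. So it is zero by (c). The quotient is a form, because $h_j$ and $\chi$ are forms and multiplication by $\chi$ is injective.
\end{proof}

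\begin{proposition}\label{factor}
  Let $a=(a_{ij})$ be a matrix of forms of degree $\delta$ in $R[X_0,\dots,X_n]$. Suppose that $a_{ij}a_{kl}=a_{il}a_{kj}$ for all indices and that $a(x)\neq 0$ for all $x:C_n$. Then there exist an integer $e$, forms $b_i$ of degree $e$ and forms $c_j$ of degree $\delta-e$ such that $a_{ij}=b_ic_j$.
\end{proposition}

\begin{proof}
  By (b), some entry is invertible at $(1,0,\dots,0)$. After permuting rows and columns and multiplying $a$ by a unit, we may assume that $f=a_{11}$ has value $1$ there. This means that $f$ is monic of degree $\delta$ in $T$.

  For $y:C_{n-1}$, let $I_y$ and $J_y$ be the ideals of $R[T]$ generated by the first row and by the first column of $a(T,y)$. The entries of $a(T,y)$ have no common zero, so they generate the unit ideal by (a). Since $a_{1j}a_{i1}=fa_{ij}$, we get
  \[
    I_yJ_y=(f(T,y)).
  \]
  By Lemma \ref{monic}, both $I_y$ and $J_y$ have monic generators. Lemma \ref{family} gives forms $\chi$ and $\psi$, monic in $T$, with $I_y=(\chi(T,y))$ and $J_y=(\psi(T,y))$, as well as forms $c_j$ and $b_i$ with
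  \[
    a_{1j}=\chi c_j\qquad\text{and}\qquad a_{i1}=\psi b_i.
  \]
  For each $y:C_{n-1}$, both $(\chi\psi)(T,y)$ and $f(T,y)$ are monic generators of $I_yJ_y$, so they are equal. Hence $\chi\psi=f$ by (c), and
  \[
    fa_{ij}=a_{i1}a_{1j}=fb_ic_j.
  \]
  We cancel the monic polynomial $f$. If $e$ is the degree of $\chi$, then $\psi$ and the $c_j$ have degree $\delta-e$, and the $b_i$ have degree $e$.
\end{proof}

\section{Picard group of $\bP^n$}\label{sec-pic}

\begin{definition}
  A \emph{frame of degree $d$} of a line bundle $L$ on $\bP^n$ is a function $\tau:\prod_{x:C_n}L[x]$ such that $\tau(x)\neq 0$ and $\tau(\lambda x)=\lambda^d\tau(x)$ for all $x:C_n$ and $\lambda:R^\times$.
\end{definition}

For example, $x\mapsto x^{\otimes d}$ is a frame of degree $d$ of $\OO(-d)$. Any frame $\tau$ of degree $d$ of $L$ gives an isomorphism $\OO(-d)\to L$ by $x^{\otimes d}\mapsto\tau(x)$, since this rule does not depend on the representative $x$ of $[x]$.

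\begin{proposition}\label{exists}
  Every line bundle $L$ on $\bP^n$ merely has a frame.
\end{proposition}

\begin{proof}
  Apply Zariski-local choice on each chart $U_l$ to the family of non-zero elements of the fibres of $L$. We obtain a finite cover of $\bP^n$ by sets $D(g)\subseteq U_l$, with a nowhere zero section of $L$ on each. Choose an integer $\kappa$ larger than the degrees of all monomials in the polynomials $g$, and replace each $g$ by the form $X_l^\kappa\,g(X/X_l)$. This gives forms $f_1,\dots,f_r$ of degree $\kappa$ such that the $D(f_i)$ cover $C_n$, and for $x$ in $D(f_i)$ a basis $\sigma_i(x)$ of $L[x]$ which depends only on $[x]$.

  Define $g_{ij}:D(f_if_j)\to R$ by $\sigma_j=g_{ij}\sigma_i$. These functions are homogeneous of degree $0$. By Lemma \ref{homogeneous}(i), there are $N$ and forms $a_{ij}$ of degree $2N\kappa$ such that
  \[
    g_{ij}=\frac{a_{ij}}{(f_if_j)^N}.
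  \]
  On $D(f_if_jf_kf_l)$ we have $g_{ij}g_{kl}=g_{il}g_{kj}$, and the two sides have the same denominator. By (c), there is an $M$ such that each minor $a_{ij}a_{kl}-a_{il}a_{kj}$ is killed by $(f_if_jf_kf_l)^M$. Replacing $N$ by $N+M$ and $a_{ij}$ by $(f_if_j)^Ma_{ij}$, we may assume that all these minors are zero. Moreover $g_{ii}=1$, so $a_{ii}$ is invertible on $D(f_i)$, and the matrix $a$ is nowhere zero on $C_n$.

  Proposition \ref{factor} now gives $a_{ij}=b_ic_j$, with all $b_i$ of the same degree $e$. On $D(f_i)$, put $\beta_i=b_i/f_i^N$ and $\gamma_i=c_i/f_i^N$. Then $g_{ij}=\beta_i\gamma_j$, and in particular $\beta_i\gamma_i=1$. So on $D(f_if_j)$ we have
  \[
    \beta_j\sigma_j=\beta_j\beta_i\gamma_j\sigma_i=\beta_i\sigma_i.
  \]
  The fibres of $L$ are sets, so the nowhere zero sections $\beta_i\sigma_i$ glue. The result is a frame of degree $e-N\kappa$.
\end{proof}

\begin{lemma}\label{unique}
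  Two frames of the same line bundle have the same degree and differ by a unique factor in $R^\times$.
\end{lemma}

\begin{proof}
  Let $\tau$ and $\tau'$ have degrees $d$ and $d'$, and write $\tau'=h\tau$ with $h:C_n\to R^\times$. By Lemma \ref{homogeneous}(ii), $h$ and $1/h$ are given by non-zero forms of degrees $d'-d$ and $d-d'$. Neither degree can be negative. So $d=d'$ and $h$ is constant.
\end{proof}

\begin{theorem}\label{main}
  For $n\geqslant 1$, the map
  \[
    \Phi:\Z\times\KR\to(\bP^n\to\KR),\qquad\Phi(d,l)(x)=l\otimes\OO(d)(x)
  \]
  is an equivalence. In particular, $d\mapsto\OO(d)$ is a group isomorphism $\Z\to\Pic(\bP^n)$.
\end{theorem}

\begin{proof}
  A surjective embedding is an equivalence \cite[Theorem 4.6.3]{hott}. Proposition \ref{exists} shows that $\Phi$ is surjective. It remains to see that
  \[
    \big((d,l)=(d',l')\big)\to\big(\Phi(d,l)=\Phi(d',l')\big)
  \]
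  is an equivalence. This claim is a proposition, so we may assume $l=l'=R$. The domain is then $(d=d')\times R^\times$, the codomain is the set of isomorphisms $\OO(d)\to\OO(d')$, and $(\mathrm{refl},\lambda)$ is sent to multiplication by $\lambda$. Any isomorphism $\OO(d)\to\OO(d')$ carries $x\mapsto x^{\otimes -d}$ to a frame of degree $-d$ of $\OO(d')$. Comparing it with $x\mapsto x^{\otimes -d'}$ by Lemma \ref{unique}, we find that $d=d'$ and that the isomorphism is multiplication by a unique unit.

  The last assertion follows by set truncation, since $\KR$ is connected and $\OO(d)\otimes\OO(d')=\OO(d+d')$.
\end{proof}

\section{Automorphism group of $\bP^n$}

A \emph{lift of degree $d$} of a map $\varphi:\bP^n\to\bP^m$ is a tuple $P=(P_0,\dots,P_m)$ of forms of degree $d\geqslant 0$ such that $P(x)\neq 0$ and $\varphi[x]=[P(x)]$ for all $x:C_n$.

\begin{corollary}\label{maps}
  Every map $\varphi:\bP^n\to\bP^m$ has a lift. Any two lifts have the same degree and differ by a factor in $R^\times$.
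\end{corollary}

\begin{proof}
  A frame of degree $d$ of $\OO(-1)\circ\varphi$ is a map $\tau:C_n\to C_m$, homogeneous of degree $d$, with $[\tau(x)]=\varphi[x]$. By Lemma \ref{homogeneous}(ii) its coordinates are forms of degree $d$, and $d\geqslant 0$ as they are not all zero. So lifts are the same as frames, and Proposition \ref{exists} and Lemma \ref{unique} apply.
\end{proof}

\begin{corollary}\label{aut}
  The group $\Aut(\bP^n)$ of bijections of $\bP^n$ is $\PGL_{n+1}(R)=\GL_{n+1}(R)/R^\times$.
\end{corollary}

\begin{proof}
  Let $\varphi$ be a bijection, and let $P$ and $Q$ be lifts of $\varphi$ and $\varphi^{-1}$, of degrees $d$ and $d'$. Then $Q\circ P$ is a lift of the identity, of degree $dd'$. Comparing it with the lift $x\mapsto x$ gives $dd'=1$ and $Q\circ P=\lambda\cdot\mathrm{id}$ with $\lambda:R^\times$. So $P$ is linear and invertible, and $\GL_{n+1}(R)\to\Aut(\bP^n)$ is surjective. Its kernel consists of the linear lifts of the identity, which are the invertible scalars by Corollary \ref{maps}.
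\end{proof}

\section*{Appendix: direct summands over a local ring}

For completeness we include the following textbook fact \cite[Section IX.2]{LQ}, with a proof that involves no residue field.

\medskip\noindent\textbf{Lemma.} \emph{If $R^m=P\oplus Q$, then $P$ and $Q$ are free of finite rank.}

\begin{proof}
  We use induction on $m$, the case $m=0$ being clear. Write $(1,0,\dots,0)=p+q$ with $p\in P$ and $q\in Q$. The first coordinates of $p$ and $q$ have sum $1$, so one of them is invertible, say that of $p$. Then $Rp\cong R$ and $R^{m-1}\cong R^m/Rp\cong(P/Rp)\oplus Q$. By induction, $P/Rp$ and $Q$ are free of finite rank. Hence so is $P\cong Rp\oplus P/Rp$.
\end{proof}

\end{document}
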